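\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\eps{\varepsilon}
\def\R{\mathbb R}
\def\S{\mathbb S}
\def\C{\mathcal C}
\def\W{\mathcal W}
\def\V{\mathcal V}
\def\Q{\mathcal Q}
\def\E{\mathcal E}
\def\RR{\mathcal R}
\def\rmH{{\rm H}}
\def\f{\varphi}
\def\proof{\noindent{\textbf{Proof. }}}
\def\QED{\hfill{$\square$}\goodbreak\medskip}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}

\begin{document}

\title{Sharp remainder terms in Hardy type inequalities\\ with mixed weights in cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\small {\bf Abstract.} We find the second term in the sharp $L^p$ Hardy inequality with mixed cylindrical and spherical weights, for every $p>1$ and every cone. The optimal constant in the logarithmic remainder is the value of a quadratic minimization problem on the sphere. For $p\ge2$ the whole series of iterated logarithms can be added with this constant, without any regularity assumption on the cone.}

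\section{Introduction}

This paper concerns the size of the Hardy deficit
$$
\Q(u)=\int\limits_\C|y|^a|z|^{-b}|\nabla u|^p\,dz-m(\C)\int\limits_\C|y|^a|z|^{-b-p}|u|^p\,dz,\qquad u\in C^\infty_c(\C).
$$
Here $p>1$, $a,b\in\R$, $z=(x,y)\in\R^{d-k}\times\R^k$ with $1\le k<d$, the set $\C\subseteq\R^d\setminus\{0\}$ is a nonempty open cone, and $m(\C)$ is the largest constant for which $\Q\ge0$. Our only standing assumption is the local integrability of the weights:
\begin{equation}\label{eq:ass}
\C\cap\Sigma_0=\emptyset\quad\text{or}\quad k+a>0,\qquad\text{where }\Sigma_0=\{y=0\}.
\end{equation}
Put $\omega=\C\cap\S^{d-1}$, $\Pi(x,y)=y$, $d\mu=|\Pi\sigma|^ad\sigma$ and $\rmH=(d+a-p-b)/p$. Cora, Musina and Nazarov \cite[Theorems 3, 4]{CMN} proved that
\begin{equation}\label{eq:CMN}
m(\C)=\min\Big\{\int_\omega(\rmH^2\f^2+|\nabla\f|^2)^{\frac p2}d\mu~:~\f\in W^{1,p}_0(\omega;d\mu),~\int_\omega|\f|^pd\mu=1\Big\}
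\end{equation}
and that the Hardy inequality on $\C$ has no extremals. The case $a=0$ is due to Nazarov \cite{N}. Best constants for other pairs of mixed weights were later studied in \cite{MN,HY}.

Logarithmic improvements of Hardy inequalities go back to Brezis and Marcus \cite{BM}. Following Filippas and Tertikas \cite{FT}, we set
$$
L_1=\log\frac R{|z|},\qquad L_{j+1}=1+\log L_j,
$$
and look for inequalities of the form
\begin{equation}\label{eq:series}
\Q(u)\ge\kappa\sum_{j=1}^\infty\int\limits_\C|y|^a|z|^{-b-p}\frac{|u|^p}{L_1^2\cdots L_j^2}\,dz,\qquad u\in C^\infty_c(\C\cap B_1).
\end{equation}
For $a=b=0$, Barbatis, Filippas and Tertikas found the best constant in two cases. It equals $\frac{p-1}{2p}|\rmH|^{p-2}$ if $\C=\R^d\setminus\{0\}$, $p\ne d$ and $R$ is large \cite{BFT1,BFT2}, and it equals $\frac14$ if $p=2$ and $\omega$ is a Lipschitz domain \cite{BFT3}. In the first case the minimizer in (\ref{eq:CMN}) is constant, and in the second one the variables separate. When $p\neq2$ and the minimizer is not constant we know of no sharp result, even for the half space with $a=b=0$.

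To describe the answer, call $\C$ {\it reduced} if it is connected and either $\C\cap\Sigma_0=\emptyset$ or $0<k+a<p$. Then (\ref{eq:CMN}) has a unique positive minimizer $\Phi$. We work with vectors in $\R\times T_\sigma\S^{d-1}$, identify $\nabla f$ with $(0,\nabla f)$, and put
$$
e=(1,0),\qquad\xi=\Big(\rmH,\frac{\nabla\Phi}\Phi\Big),\qquad A=|\xi|^{p-2}\Big(I+(p-2)\frac{\xi\otimes\xi}{|\xi|^2}\Big),\qquad d\nu=\Phi^pd\mu.
$$
Where $\xi=0$, we read $A$ as $0$, $I$ or $+\infty\cdot I$ according as $p>2$, $p=2$ or $p<2$. Let $\W$ be the space of functions $f\in W^{1,1}_{\rm loc}(\omega)$ such that $f,|\nabla f|\in L^p(\omega;d\nu)$. We define
\begin{equation}\label{eq:kappa}
\kappa(\C)=\frac1{2p}\,\inf_{\chi\in\W}\int\limits_\omega A(e+\nabla\chi)\cdot(e+\nabla\chi)\,d\nu.
\end{equation}
For a general cone, the components of $\C$ (of $\C\setminus\Sigma_0$, if $k+a\ge p$) are reduced. We let $\kappa(\C)$ be the least value of $\kappa(\C')$ among the components $\C'$ with $m(\C')=m(\C)$, see Lemma \ref{L:reduction}. The constant $\kappa(\C)$ is positive whenever $m(\C)>0$, and it is finite if $\rmH\neq0$ or $p\ge2$.

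For $R>1$ denote by $\kappa_R(\C)$ the best constant in
\begin{equation}\label{eq:log}
\Q(u)\ge\kappa_R(\C)\int\limits_\C|y|^a|z|^{-b-p}\frac{|u|^p}{\log^2(R/|z|)}\,dz,\qquad u\in C^\infty_c(\C\cap B_1),
\end{equation}
and by $m_R(\C)$ the Hardy constant for functions supported in $\C\cap\{1<|z|<R\}$. The first result covers all cones and all parameters.

\begin{Theorem}\label{T:all}
Let $p>1$ and let $\C$ satisfy (\ref{eq:ass}). Then, as $R\to\infty$,
$$
\kappa_R(\C)\nearrow\kappa(\C),\qquad\big(m_R(\C)-m(\C)\big)\log^2R\to4\pi^2\kappa(\C).
$$
\end{Theorem}

For $p\ge2$ the limit constant is itself admissible, however irregular the cone may be.

\begin{Theorem}\label{T:series}
Let $p\ge2$ and let $\C$ satisfy (\ref{eq:ass}). If $R$ is large enough, then (\ref{eq:series}) holds with $\kappa=\kappa(\C)$. In particular, $\kappa_R(\C)=\kappa(\C)$ for such $R$.
\end{Theorem}

Formula (\ref{eq:kappa}) returns the two known constants quoted above. Both can be written as $\frac{p-1}{2p}m(\C)^{1-2/p}$, but this is not the general rule. Indeed, the choice $\chi=0$ and H\"older's inequality give
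$$
\kappa(\C)<\frac{p-1}{2p}\,m(\C)^{1-\frac2p}\qquad\text{if $p>2$ and $\Phi$ is not constant.}
$$
If $p<2$, then $A\ge(p-1)|\xi|^{p-2}I$, and Jensen's inequality gives $\kappa(\C)\ge\frac{p-1}{2p}m(\C)^{1-2/p}$.

The next statement applies, for every $p>1$, to $\R^d\setminus\Sigma_0$ and to the half space $\R^d_+$ (for $k=1$). These are the model cones in \cite{CMN}.

\begin{Theorem}\label{T:model}
Let $p>1$, $\rmH\ne0$, and let $\C$ be a reduced cone of one of the following types:
\begin{itemize}
\item[$i)$] $\C$ is a component of a cone which is invariant under $O(d-k)\times O(k)$;
\item[$ii)$] $\omega$ has a nonempty smooth boundary, and either $a=0$ or $\overline\omega\cap\Sigma_0=\emptyset$.
\end{itemize}
If $R$ is large enough, then (\ref{eq:series}) holds with $\kappa=\kappa(\C)$. For every $N\ge1$, the constant in the $N$-th term cannot be increased, even if all later terms are dropped. In case $i)$,
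\begin{equation}\label{eq:explicit}
\kappa(\C)=\frac{p-1}{2p}\int\limits_\omega\frac{(\rmH^2\Phi^2+|\nabla\Phi|^2)^{\frac p2}\,\Phi^2}{\rmH^2\Phi^2+(p-1)|\nabla\Phi|^2}\,d\mu.
\end{equation}
\end{Theorem}

If $\rmH=0$, then $2p\,\kappa(\C)=\int_\omega\Phi^2|\nabla\Phi|^{p-2}d\mu$. This integral can diverge for $p<2$, and then the weight in (\ref{eq:log}) is not the optimal one.

\begin{Theorem}\label{T:zero}
Let $p<2$, $\rmH=0$, and let $\C$ be reduced. Put $\ell(s)=s^2\int_\omega(s+|\xi|)^{p-2}d\nu$. There exists $c>0$ such that, for $R$ large enough,
$$
\int\limits_\C|y|^a|z|^{-b-p}\,\ell\Big(\frac1{\log(R/|z|)}\Big)|u|^p\,dz\le c\,\Q(u),\qquad u\in C^\infty_c(\C\cap B_1).
$$
The weight on the left cannot be multiplied by any positive function that tends to $\infty$ as $z\to0$.
\end{Theorem}

Thus, for $p$ close to $1$, the right power of the logarithm can lie strictly between $p$ and $2$.

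\begin{Corollary}\label{C:zero}
Let $\rmH=0$, $0<k+a<p<2$ and $n=d-k$. Let $\C=\R^d\setminus\Sigma_0$ if $k\ge2$, and $\C=\R^d_+$ if $k=1$. Then, as $s\to0$,
$$
\ell(s)\asymp\begin{cases}s^2&\text{if }p>\frac{n+2}{n+1},\\ s^2\log(1/s)&\text{if }p=\frac{n+2}{n+1},\\ s^{p+n(p-1)}&\text{if }p<\frac{n+2}{n+1}.\end{cases}
$$
\end{Corollary}

One question is left open. For $p<2$, Theorem \ref{T:all} allows every constant below $\kappa(\C)$ in (\ref{eq:log}) and excludes every larger one. Outside the setting of Theorem \ref{T:model}, we do not decide whether a finite value $\kappa(\C)$ is itself admissible.

We use the ground state representation for the $p$-Laplacian (see \cite{PTT}) and the vector field method of \cite{BFT1,BFT2}. Problem (\ref{eq:kappa}) and its dual have the form of the cell problems in homogenization \cite{JKO}. Averaged critical constants are known for ordinary differential equations with periodic coefficients \cite{Sch,DH}, and a second order expansion of the first $p$-eigenvalue of thin domains appears in \cite{Ch}. The main difficulty here is that, on an irregular cone, no pointwise bound on the relevant vector field is available. Lemma \ref{L:key} replaces such bounds with a truncation of the test function on each sphere.

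Section \ref{S:prel} reduces the problem to a Riccati inequality in one variable. Section \ref{S:proofs} contains the proofs of the results above.

\bigskip
{\small\noindent{\bf Notation.} We write $p'=p/(p-1)$, $m=m(\C)$, $\kappa=\kappa(\C)$ and $X=|\xi|^{p-2}\xi$. The norm in $L^p(\omega;d\nu)$ is $\|\cdot\|_p$, and $\|f\|_\W=\|f\|_p+\|\nabla f\|_p$. Note that $\nu(\omega)=1$ and $\|\xi\|_p^p=m$. Integrals in $d\nu$ are over $\omega$ unless otherwise stated. The truncation at the levels $\pm M$ is $T_M$. The letter $c$ stands for positive constants independent of the test functions, and $f\asymp g$ means $c^{-1}g\le f\le cg$.}

\section{Preliminaries}\label{S:prel}

Besides (\ref{eq:CMN}), we need three facts from \cite{CMN}.
\begin{itemize}
\item Under (\ref{eq:ass}), the embedding $W^{1,p}_0(\omega;d\mu)\hookrightarrow L^p(\omega;d\mu)$ is compact for every $p>1$ (Corollary 3 there).
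\item If $k+a\ge p$, any $u\in C^\infty_c(\C)$ can be cut off near $\Sigma_0$ with an arbitrarily small change of the two integrals in $\Q(u)$ (proof of Theorem 2 there).
\item If $\C$ is reduced, a nonnegative minimizer $\Phi$ in (\ref{eq:CMN}) is locally bounded away from zero in $\omega$, and it is of class $C^1$ outside $\Sigma_0$ (proofs of Theorems 3 and 4 there).
\end{itemize}

\begin{Lemma}\label{L:reduction}
The constant $\kappa(\C)$ is well defined for any cone satisfying (\ref{eq:ass}), and it suffices to prove Theorems \ref{T:all} and \ref{T:series} for reduced cones.
\end{Lemma}

\proof
If $k+a\ge p$, removing $\Sigma_0$ does not affect any of our inequalities. All the integrals split over the components $\C'$. Given $M>0$, the minimizers of the components with $m(\C')\le M$ have disjoint supports and are bounded in $W^{1,p}_0(\omega;d\mu)$. By compactness there are finitely many of them. Hence $m(\C')=m(\C)$ for a finite nonempty family of components, while $m(\C')\ge m(\C)+c$ for all the others. On the latter, this gap absorbs any fixed multiple of the remainder terms when $R$ is large; for the series see (\ref{eq:sum}) below.
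\QED

From now on $\C$ is reduced. Then $\mu$ is locally an $A_p$ weight in $\omega$, so compactly supported functions with finite weighted Sobolev norm can be approximated by mollification \cite{K}. Put
$$
\RR_p(\eta,\zeta)=|\eta+\zeta|^p-|\eta|^p-p|\eta|^{p-2}\eta\cdot\zeta .
$$
We will often use, for both exponents $p$ and $p'$, the elementary estimate
\begin{equation}\label{eq:R}
\RR_p(\eta,\zeta)\asymp(|\eta|+|\zeta|)^{p-2}|\zeta|^2 .
\end{equation}

\begin{Lemma}\label{L:W}
Bounded functions with compact support are dense in $\W$, and $f\mapsto\Phi f$ is an isomorphism of $\W$ onto $W^{1,p}_0(\omega;d\mu)$. The positive minimizer $\Phi$ is unique. For any $f\in\W$,
\begin{gather}
\int\big((|\xi|^p-m)f+X\cdot\nabla f\big)d\nu=0,\label{eq:EL}\\
\|f\xi\|_p\le c\|f\|_\W,\qquad\Big\|f-\int f\,d\nu\Big\|_p\le c\|\nabla f\|_p.\label{eq:HP}
\end{gather}
\end{Lemma}

\proof
Let $f\in\W$ be bounded, with compact support. Then $\Phi f\in W^{1,p}_0(\omega;d\mu)$, and (\ref{eq:EL}) is the Euler--Lagrange equation of (\ref{eq:CMN}) tested with $\Phi f$. Applying it to $|f|^p$ we get
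\begin{equation}\label{eq:ELp}
\|f\xi\|_p^p+p\int|f|^{p-2}f\,X\cdot\nabla f\,d\nu=m\|f\|_p^p.
\end{equation}
By Young's inequality this gives the first estimate in (\ref{eq:HP}) for such $f$. Writing $\nabla f=(f\xi+\nabla f)-f\xi$ in (\ref{eq:ELp}), we also get $\|f\xi\|_p\le p'\|f\xi+\nabla f\|_p$.

If $f=\f/\Phi$ with $\f\in C^\infty_c(\omega)$, then $\Phi(f\xi+\nabla f)=(\rmH\f,\nabla\f)$. Thus $\f\mapsto\f/\Phi$ is bounded from $W^{1,p}_0(\omega;d\mu)$ to $\W$. Take $\f_n\in C^\infty_c(\omega)$ converging to $\Phi$. The compactly supported functions
\begin{equation}\label{eq:cut}
\zeta_n=\min\{1,\f_n^+/\Phi\}
\end{equation}
converge to $1$ in $\W$, so $\zeta_nf\to f$ for any bounded $f\in\W$. By truncation the density claim follows. Therefore (\ref{eq:EL}), (\ref{eq:ELp}) and the first estimate in (\ref{eq:HP}) hold on $\W$, and $f\mapsto\Phi f$ is an isomorphism. In particular $\W$ embeds compactly into $L^p(\omega;d\nu)$. Since $\omega$ is connected, this implies the second estimate in (\ref{eq:HP}). Finally, (\ref{eq:ELp}) gives
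$\|f\xi+\nabla f\|_p^p-m\|f\|_p^p=\int\RR_p(f\xi,\nabla f)d\nu$, which vanishes only for constant $f$. This proves uniqueness.
\QED

Given $u\in C^\infty_c(\C)$, we write
$$
|u(r\sigma)|=r^{-\rmH}\Phi(\sigma)w(t,\sigma),\qquad t=\log(R/r),\qquad Dw=(\partial_tw,\nabla w),
$$
and put
$$
F(t)=\int w^p\,d\nu,\qquad q(t)=\int\RR_p(w\xi,Dw)\,d\nu.
$$
We have $\Q(u)=\iint(|w\xi+Dw|^p-mw^p)\,d\nu dt$. Using (\ref{eq:EL}) with $f=w^p$ and the equality $\int\partial_t(w^p)\,dt=0$, we obtain, for any continuous function $V$,
\begin{equation}\label{eq:gsr}
\Q(u)=\int q\,dt,\qquad\int\limits_\C|y|^a|z|^{-b-p}V(L_1)|u|^p\,dz=\int VF\,dt.
\end{equation}
Let $\mathcal I$ be an open interval. We call $w\in W^{1,1}_{\rm loc}(\R\times\omega)$ {\it admissible on $\mathcal I$} if $w\ge0$, both $w$ and $\partial_tw$ are bounded, $|Dw|\in L^p(dt\,d\nu)$, and $w$ vanishes for $t$ outside a compact subset of $\mathcal I$. Smooth test functions $u$ give admissible functions $w$. Conversely, multiplying by the functions (\ref{eq:cut}) and mollifying, we see that any admissible $w$ can be used as a test function. The relevant interval is $(\log R,\infty)$ for $\C\cap B_1$, and $(0,\log R)$ for $m_R(\C)$.

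For any vector $Y$, Young's inequality for the pair $w\xi+Dw$, $w^{p-1}(X+Y)$ can be rearranged as
\begin{equation}\label{eq:Young}
\RR_p(w\xi,Dw)\ge Y\cdot D(w^p)-(p-1)w^p\,\RR_{p'}(X,Y).
\end{equation}
We will take $Y$ proportional to a {\it flux}, by which we mean a field $J\in L^{p'}(\omega;d\nu)$ such that
$$
\int J\cdot e\,d\nu=1,\qquad\int J\cdot\nabla f\,d\nu=0\quad\text{for any }f\in\W.
$$
Its energy is $\E(J)=\frac p2\int A^{-1}J\cdot J\,d\nu$. The integrand is understood to be $0$ where $J=0$ and, for $p<2$, where $\xi=0$.

\begin{Lemma}\label{L:flux}
Assume $\kappa>0$.
\begin{itemize}
\item[$i)$] If $p<2$ and $0<\kappa'<\kappa$, there is a flux with $\E(J)<1/(4\kappa')$.
\item[$ii)$] If $p\ge2$, there is a flux with $\E(J)=1/(4\kappa)$, which is a multiple of $|\xi|^{p-2}e$ if $\rmH=0$ or $p=2$, and which satisfies
\begin{equation}\label{eq:cacc}
\int h\,A^{-1}J\cdot J\,d\nu\le c\|h\|_\W^{1/p}\qquad\text{for any $h\in\W$ with $0\le h\le1$.}
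\end{equation}
\end{itemize}
\end{Lemma}

\proof
$i)$ By (\ref{eq:HP}), the set $\nabla\W$ is closed in $L^p(\omega;d\nu)$. Let $\mathcal S\subset L^{p'}(\omega;d\nu)$ be its annihilator. Since $|A^{-1}|\le c|\xi|^{2-p}$, multiplication by $A^{-1/2}$ maps $L^{p'}$ into $L^2$ and $L^2$ into $L^p$. If the claim is false, then
$$
\Big(\int J\cdot e\,d\nu\Big)^2\le2p\kappa'\,\|A^{-1/2}J\|_2^2\qquad\text{for any }J\in\mathcal S.
$$
By the Riesz theorem there is a field $Z$ with $\|Z\|_2^2\le2p\kappa'$ such that $A^{-1/2}Z-e$ annihilates $\mathcal S$. Hence $A^{-1/2}Z=e+\nabla\chi$ for some $\chi\in\W$. This forces $\xi\ne0$ a.e., and it gives $\kappa\le\kappa'$, a contradiction.

$ii)$ It suffices to check (\ref{eq:cacc}) when $0<\|h\|_\W\le1$. If $\rmH=0$ or $p=2$, then $Ae=|\xi|^{p-2}e$, so $\chi=0$ is a minimizer in (\ref{eq:kappa}). We take $J=|\xi|^{p-2}e/(2p\kappa)$, and (\ref{eq:cacc}) follows from H\"older's inequality.

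Let $p>2$ and $\rmH\ne0$. Denote by $\V$ the completion of $\W$ in the weaker norm given by $\|f\|_\V^2=\int(f^2+|\xi|^{p-2}|\nabla f|^2)d\nu$. Its elements belong to $W^{1,2}_{\rm loc}(\omega\setminus\Sigma_0)$. Let $f\in\W$ be bounded, with compact support. Applying (\ref{eq:EL}) to $f^2$ we find $\int|\xi|^pf^2d\nu\le c\|f\|_\V^2$. Since $|\xi|\ge|\rmH|>0$, we infer
$$
\int_\omega\big(|\nabla(\Phi^{\frac p2}f)|^2+\Phi^pf^2\big)d\mu\le c\|f\|^2_\V.
$$
Moreover $\Phi^{p/2}f\in W^{1,2}_0(\omega;d\mu)$, as one sees by truncating $\Phi$. The compactness result of \cite{CMN}, with exponent $2$, now shows that $\V$ embeds compactly into $L^2(\omega;d\nu)$. So the form $\int A\nabla f\cdot\nabla f\,d\nu$ is coercive on the orthogonal complement of its kernel, and the infimum in (\ref{eq:kappa}) is attained at some $\chi\in\V$.

Put $J=A(e+\nabla\chi)/(2p\kappa)$. Then $\int J\cdot\nabla f\,d\nu=0$ for any $f\in\V$, and $J\in L^{p'}$ by H\"older's inequality. It follows that $J$ is a flux with $\E(J)=1/(4\kappa)$.

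We test with $f=hT_M\chi+\chi-T_M\chi$. This function is in $\V$, because approximating $\chi$ by elements of $\W$ produces a bounded sequence in $\V$. We have $\nabla f=\tilde h\nabla\chi+T_M\chi\nabla h$, where $\tilde h=h$ on $\{|\chi|<M\}$ and $\tilde h=1$ elsewhere. Since $\tilde h\ge h$ and $\nu\{|\chi|\ge M\}\le cM^{-2}$, we get
$$
2p\kappa\int h\,A^{-1}J\cdot J\,d\nu\le\int\tilde h\,J\cdot(e+\nabla\chi)\,d\nu=\int J\cdot(\tilde he-T_M\chi\nabla h)\,d\nu
\le c\big(\|h\|_p+M^{-\frac2p}+M\|\nabla h\|_p\big).
$$
The choice $M=\|h\|_\W^{-1/2}$ gives (\ref{eq:cacc}).
\QED

Next we show that $w(t,\cdot)$ is nearly constant when $q(t)/F(t)$ is small. For an admissible $w$ and for $t$ such that $F(t)>0$, put
$$
\delta=\frac{\|Dw\|_p}{F^{1/p}},\qquad\bar\delta=\min\{\delta,1\},\qquad\rho=\min\{w^p,2F\},\qquad h=\Big|\frac\rho F-1\Big|.
$$
Notice that $0\le h\le1$, and that $h=1$ on the set $E=\{w^p\ge2F\}$.

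\begin{Lemma}\label{L:slice}
For almost every $t$ with $F(t)>0$,
\begin{gather}
F\delta^p\le cq\quad\text{if }p\ge2,\qquad F\delta\bar\delta\le cq\quad\text{if }p\le2,\label{eq:delta}\\
\|h\|_\W\le c\delta,\qquad\|h\|_p+\|h\xi\|_p\le c\bar\delta.\label{eq:h}
\end{gather}
\end{Lemma}

\proof
For $p\ge2$, (\ref{eq:delta}) is immediate from (\ref{eq:R}). For $p<2$, we use (\ref{eq:R}), H\"older's inequality and (\ref{eq:HP}) to get
$$
F\delta^p\le cq^{\frac p2}\big(\|w\xi\|_p^p+\|Dw\|_p^p\big)^{1-\frac p2}\le cq^{\frac p2}\big(F(1+\delta)^p\big)^{1-\frac p2}.
$$
Thus $F\delta^2(1+\delta)^{p-2}\le cq$, which implies (\ref{eq:delta}).

The nonnegative function $f=wF^{-1/p}$ has unit norm in $L^p(\omega;d\nu)$, so $\|f-1\|_\W\le c\delta$ by (\ref{eq:HP}). Since $h$ is a Lipschitz function of $f$ which vanishes at $f=1$, we have $\|h\|_\W\le c\delta$. The last claim follows from (\ref{eq:HP}) and from $h\le1$.
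\QED

The next lemma is the main step.

\begin{Lemma}\label{L:key}
Let $\kappa>0$. Let $J$ be any flux if $p<2$, and the flux in Lemma \ref{L:flux} if $p\ge2$. Put
$$
G(s)=(p-1)\int\RR_{p'}(X,sJ)\,d\nu .
$$
Then $G(s)/s^2\to\E(J)$ as $s\to0$. Moreover, there are $\alpha\in(0,1)$ and $\eps_0,c>0$ with the following property. If $g$ is locally Lipschitz on an interval $\mathcal I$ and $\eps:=|g|+|g'|^{1/2}\le\eps_0$ a.e., then
\begin{equation}\label{eq:key}
\int q\,dt\ge\int\big(-g'-G(g)-c\,\eps^{2+\alpha}\big)F\,dt
\end{equation}
for any $w$ which is admissible on $\mathcal I$.
\end{Lemma}

\proof
Let $|s|\le1$. By (\ref{eq:R}),
$$
\RR_{p'}(X,sJ)\le\begin{cases}cs^2A^{-1}J\cdot J&\text{if }p\ge2,\\ cs^2|\xi|^{2-p}|J|^2+c|s|^{p'}|J|^{p'}&\text{if }p<2.\end{cases}
$$
Hence $G(s)\le cs^2$. The Hessian of $(p-1)|\cdot|^{p'}$ at $X$ is $pA^{-1}$, so the first claim follows by dominated convergence.

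Fix $t$ as in Lemma \ref{L:slice}. For some $\theta\in(0,1)$, depending only on $p$, we have
\begin{equation}\label{eq:err1}
\int h\,\RR_{p'}(X,sJ)\,d\nu\le cs^2(\bar\delta^\theta+|s|^\theta).
\end{equation}
For $p\ge2$ this follows from (\ref{eq:cacc}) and (\ref{eq:h}). For $p<2$ it follows from (\ref{eq:h}) and from the estimate $\int h|\xi|^{2-p}|J|^2d\nu\le\|h\xi\|_p^{2-p}\|J\|_{p'}^2$.

We also claim that
\begin{equation}\label{eq:err2}
|F'|\int_E|J|\,d\nu\le cq.
\end{equation}
Note that $|F'|\le pF\delta$, and that $\int_E(1+|\xi|^p)d\nu\le c\bar\delta^p$ by (\ref{eq:h}). If $p\le2$, then $\int_E|J|d\nu\le c\bar\delta$ by H\"older's inequality. If $p>2$ and $\rmH=0$, then $|J|=c|\xi|^{p-2}$, so $\int_E|J|d\nu\le c\bar\delta^p$. In both cases (\ref{eq:err2}) follows from (\ref{eq:delta}). If $p>2$ and $\rmH\neq0$, we multiply the two estimates
$$
|F'|^2\le p^2F\int w^{p-2}|\partial_tw|^2d\nu\le cFq,\qquad
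\Big(\int_E|J|\,d\nu\Big)^2\le c\,\E(J)\int_E|\xi|^{p-2}d\nu\le c\,\frac qF.
$$

Now consider the Lipschitz function $P(t)=\int\rho\,J\cdot e\,d\nu$. Since $J$ is a flux,
\begin{equation}\label{eq:P}
P'=\int J\cdot D\rho\,d\nu,\qquad|P-F|\le F\int h|J|\,d\nu\le cF\bar\delta.
\end{equation}
We have $D\rho=2F'e$ a.e. on $E$, while $w^p=\rho\le F(1+h)$ outside $E$. We integrate (\ref{eq:Young}), with $Y=sJ$, over $\omega\setminus E$ only. This gives
$$
q\ge sP'-2|s||F'|\int_E|J|\,d\nu-FG(s)-(p-1)F\int h\,\RR_{p'}(X,sJ)\,d\nu.
$$
By (\ref{eq:err1}) and (\ref{eq:err2}),
$$
(1+c|s|)\,q\ge sP'-FG(s)-cFs^2(\bar\delta^\theta+|s|^\theta).
$$
Take $s=(1+K\eps)g$, where $K\ge2$ will be fixed below and $\eps_0=1/K$. By convexity, $G(s)\le G(g)+K\eps G(2g)\le G(g)+cK\eps^3$. We divide by $1+K\eps$, write $gP'=(gP)'-g'P$ and use (\ref{eq:P}) to get
$$
\frac{1+c\eps}{1+K\eps}\,q\ge(gP)'-\big(g'+G(g)+cK\eps^{2+\theta}\big)F-c\eps^2F\bar\delta^\theta,
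$$
with $c$ independent of $K$.

By (\ref{eq:delta}) we have $F\bar\delta^{p+1}\le cq$. Treating the cases $\bar\delta^{p+1}\le\eps$ and $\bar\delta^{p+1}>\eps$ separately, we find
$\eps^2F\bar\delta^\theta\le\eps^{2+\alpha}F+c\eps q$, where $\alpha=\theta/(p+1)$. Therefore, for some $c_*\ge1$ independent of $K$,
$$
\Big(\frac{1+c_*\eps}{1+K\eps}+c_*\eps\Big)q\ge(gP)'-\big(g'+G(g)+cK\eps^{2+\alpha}\big)F.
$$
For $K=3c_*$ the factor on the left is at most $1$. The same inequality holds a.e. on $\{F=0\}$, because $P$ vanishes there. Integration in $t$ gives (\ref{eq:key}).
\QED

\section{Proofs}\label{S:proofs}

\paragraph{Proof of Theorem \ref{T:all}.}
Clearly $\kappa_R(\C)$ is nondecreasing in $R$. For the lower bounds we may assume $\kappa>0$. Let $0<\kappa'<\kappa$. By Lemmas \ref{L:flux} and \ref{L:key} we can choose $J$ so that $G(s)\le s^2/(4\kappa')$ for small $|s|$. On $(\log R,\infty)$ we take $g=2\kappa'/t$. Then $\eps\le c/t$, and (\ref{eq:gsr}), (\ref{eq:key}) give
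$$
\kappa_R(\C)\ge\kappa'-c(\log R)^{-\alpha}\qquad\text{for large $R$.}
$$
On $(0,T)$, where $T=\log R$, we fix $\lambda\in(0,\pi)$ and take
$g=-4\kappa'\frac\lambda T\tan\big(\lambda(\frac tT-\frac12)\big)$. Then $\eps\le c/T$ and $-g'-g^2/(4\kappa')=4\kappa'\lambda^2/T^2$. Hence
$$
T^2(m_R(\C)-m)\ge4\kappa'\lambda^2-cT^{-\alpha}\qquad\text{for large $R$.}
$$
We let $R\to\infty$, and then $\kappa'\to\kappa$, $\lambda\to\pi$.

For the upper bounds we may assume $\kappa<\infty$. Let $\chi\in\W$ be such that
$$
\kappa_\chi:=\frac1{2p}\int A(e+\nabla\chi)\cdot(e+\nabla\chi)\,d\nu<\infty.
$$
Since $Ae\cdot e\le cA(e+\nabla\chi)\cdot(e+\nabla\chi)$, we have $\kappa_{T_M\chi}\to\kappa_\chi$ as $M\to\infty$. So it is enough to consider bounded $\chi$. Take a nonnegative $\f\in C^\infty_c(0,\infty)$ and put
$$
w(t,\sigma)=\f\Big(\frac{t+\chi(\sigma)}T\Big).
$$
If $T$ is large, $w$ is admissible on any given half line $(\log R,\infty)$. It is also admissible on $(0,T)$, provided that $\f$ is supported in $(0,1)$. We substitute $\tau=(t+\chi)/T$ for each fixed $\sigma$. As $T\to\infty$ we obtain
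$$
T\int q\,dt=T^2\iint\RR_p\Big(\f\xi,\frac{\f'}T(e+\nabla\chi)\Big)d\nu d\tau\to p^2\kappa_\chi\int\f^{p-2}\f'^2d\tau=4\kappa_\chi\int|(\f^{\frac p2})'|^2d\tau.
$$
Dominated convergence applies by (\ref{eq:R}), because $\f'^2\le c\f$. Further,
$$
\int F\,dt=T\int\f^pd\tau,\qquad T\int\frac F{t^2}\,dt\to\int\frac{\f^p}{\tau^2}\,d\tau.
$$
Functions of the form $\f^{p/2}$ approximate any nonnegative test function in $H^1$. The Hardy constant of $(0,\infty)$ is $\frac14$, and the first Dirichlet eigenvalue of $(0,1)$ is $\pi^2$. Therefore $\kappa_R(\C)\le\kappa_\chi$ for every $R$, and $\limsup\,(m_R(\C)-m)\log^2R\le4\pi^2\kappa_\chi$. It remains to take the infimum over $\chi$.
\QED

\paragraph{Proof of Theorem \ref{T:series}.}
We may assume $\kappa>0$. We regard the $L_j$ as functions of $t=L_1\ge\exp(1)$ and put
$$
\Lambda_j=\frac1{L_1\cdots L_j},\qquad V_N=\sum_{j=1}^N\Lambda_j^2,\qquad\gamma=2\kappa\sum_{j=1}^N\Lambda_j.
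$$
As in \cite{BFT2}, the equality $\Lambda_j'=-\Lambda_j(\Lambda_1+\dots+\Lambda_j)$ gives
\begin{equation}\label{eq:Ric}
-\gamma'=\frac{\gamma^2}{4\kappa}+\kappa V_N.
\end{equation}
From $\log(1+s)\ge2s/(2+s)$ we get, by induction, $L_j\ge1+2/j$ for $j\ge2$. Hence $L_3\cdots L_j\ge(j+1)(j+2)/12$, and
\begin{equation}\label{eq:sum}
1\le t\,V_N^{1/2}\le t\sum_{j=1}^N\Lambda_j\le1+\frac4{L_2}.
\end{equation}
Let $g=(1+\beta)\gamma$, where $\beta>0$ is locally Lipschitz, $0\le-t\beta'\le\beta$, and $\beta\to0$ as $t\to\infty$. By (\ref{eq:Ric}) and (\ref{eq:sum}), for large $t$ we have $\kappa\le t\gamma\le tg\le3\kappa$, $\eps\le c/t$, and
\begin{equation}\label{eq:beta}
t^2\Big(-g'-\frac{g^2}{4\kappa}-\kappa V_N\Big)=-t^2\gamma\beta'+t^2\beta\Big(\kappa V_N-(1+\beta)\frac{\gamma^2}{4\kappa}\Big)\ge-\kappa t\beta'-o(1)\beta.
\end{equation}
All these estimates are uniform in $N$. We will choose $\beta$ in such a way that
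\begin{equation}\label{eq:goal}
-g'-G(g)-c\,\eps^{2+\alpha}\ge\kappa V_N\qquad\text{for a.e. $t>T_0$,}
\end{equation}
with $T_0$ independent of $N$. Then (\ref{eq:series}) follows for $\log R\ge T_0$ from (\ref{eq:gsr}) and Lemma \ref{L:key}, by letting $N\to\infty$.

Suppose first that
\begin{equation}\label{eq:easy}
G(s)\le\frac{s^2}{4\kappa}+cs^{2+\alpha}\qquad\text{for }0<s\le1.
\end{equation}
This is the case if $p=2$. Then (\ref{eq:beta}) shows that $\beta=t^{-\alpha/2}$ works.

Let $p>2$. We do not claim (\ref{eq:easy}), since $|J|/|X|$ may be unbounded. Instead we use the subquadratic growth of $\RR_{p'}(X,\cdot)$. There are $c_0,s_0>0$, depending only on $p$, such that for $X\neq0$ and any $Y$
$$
(p-1)\RR_{p'}(X,Y)\le\frac p2\,A^{-1}Y\cdot Y\,\Big(1+\Psi\Big(\frac{|Y|}{|X|}\Big)\Big),\qquad
\Psi(s)=\begin{cases}c_0s&\text{if }s\le s_0,\\-\frac12&\text{if }s>s_0.\end{cases}
$$
Indeed, by homogeneity we can take $|X|=1$. We first choose $s_0$ by using $p'<2$, and then $c_0$ by Taylor's formula. Recall that $J=0$ where $X=0$. Put $S=|J|/|X|$, and let $\tilde\nu$ be the probability measure proportional to $A^{-1}J\cdot J\,d\nu$. Then
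$$
G(s)\le\frac{s^2}{4\kappa}\Big(1+\int\Psi(sS)\,d\tilde\nu\Big)\qquad\text{for }s>0.
$$
Let $s_1=s_0/\kappa$ and
$$
\beta_1(t)=\int_{\{S\le s_1t\}}\frac St\,d\tilde\nu,\qquad\beta_2(t)=\tilde\nu\{S>s_1t\}.
$$
If $\kappa\le tg\le3\kappa$, then $\Psi(gS)=-\frac12$ where $S>s_1t$, and $\Psi(gS)\le3\kappa c_0S/t$ elsewhere. Thus
\begin{equation}\label{eq:Gg}
t^2\Big(G(g)-\frac{g^2}{4\kappa}\Big)\le c_1\beta_1-\frac\kappa8\beta_2,\qquad c_1=\frac{27}4\kappa^2c_0.
\end{equation}
We choose
$$
\beta(t)=t^{-\frac\alpha2}+\frac{2c_1}\kappa\int\min\Big\{\frac St,s_1\Big\}d\tilde\nu=t^{-\frac\alpha2}+\frac{2c_1}\kappa(\beta_1+s_1\beta_2).
$$
This function is locally Lipschitz, it tends to $0$ by dominated convergence, and $-t\beta'=\frac\alpha2t^{-\alpha/2}+\frac{2c_1}\kappa\beta_1$ a.e. From (\ref{eq:beta}) and (\ref{eq:Gg}) we obtain
$$
t^2\big(-g'-G(g)-c\,\eps^{2+\alpha}-\kappa V_N\big)\ge\frac{\kappa\alpha}2t^{-\frac\alpha2}+c_1\beta_1+\frac\kappa8\beta_2-o(1)\beta-ct^{-\alpha}.
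$$
The first three terms on the right add up to at least $c^{-1}\beta$, and the other two are $o(\beta)$. This proves (\ref{eq:goal}). The last claim of the theorem follows from Theorem \ref{T:all}.
\QED

\paragraph{Proof of Theorem \ref{T:model}.}
We first find a bounded $\chi\in\W$ such that
\begin{equation}\label{eq:regular}
|e+\nabla\chi|\le c|\xi|,\qquad\int A(e+\nabla\chi)\cdot\nabla f\,d\nu=0\quad\text{for any }f\in\W.
\end{equation}
Such a function is a minimizer in (\ref{eq:kappa}).

In case $i)$, the uniqueness of $\Phi$ shows that it depends only on $\vartheta=\arccos|\Pi\sigma|$. So there is a function $\chi=\chi(\vartheta)$ with
$$
\nabla\chi=-\frac{(p-2)\rmH\,\Phi\nabla\Phi}{\rmH^2\Phi^2+(p-1)|\nabla\Phi|^2}.
$$
The right hand side is bounded, hence $\chi$ is Lipschitz. A direct computation gives
$$
A(e+\nabla\chi)=\frac{(p-1)|\xi|^p\,\Phi^2}{\rmH^2\Phi^2+(p-1)|\nabla\Phi|^2}\,e.
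$$
Since $|\xi|\ge|\rmH|>0$, both (\ref{eq:regular}) and (\ref{eq:explicit}) follow.

In case $ii)$ put $\varrho={\rm dist}(\cdot,\partial\omega)$. The function $r^{-\rmH}\Phi$ solves a $p$-Laplace equation whose weights are smooth and positive on $\overline\C\setminus\{0\}$. By boundary regularity \cite{L} and the Hopf lemma \cite{PS}, the field $\Phi\xi=(\rmH\Phi,\nabla\Phi)$ is H\"older continuous and nowhere zero on $\overline\omega$, and $\Phi\asymp\varrho$. Therefore $|\xi|\asymp1/\varrho$ and $\Phi^pA=\Phi^2\tilde A$, where $\tilde A$ is H\"older continuous and uniformly elliptic.

The space $W^{1,2}(\omega;\varrho^2d\sigma)$ embeds compactly into $L^s(\omega;\varrho^2d\sigma)$ for some $s>2$, see \cite{OK}. So the integral in (\ref{eq:kappa}) has a minimizer $\chi$ in this space. Testing its equation with $\chi-T_M\chi$ gives
$$
\int_{\{|\chi|>M\}}\varrho^2|\nabla\chi|^2d\sigma\le c\int_{\{|\chi|>M\}}\varrho^2d\sigma,
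$$
and Stampacchia's iteration shows that $\chi$ is bounded. The interior gradient estimate for linear equations with H\"older coefficients, on balls of radius $\varrho/2$, yields $|\nabla\chi|\le c/\varrho\le c|\xi|$. Thus $\chi\in\W$ and $A(e+\nabla\chi)\in L^{p'}(\omega;d\nu)$. Now (\ref{eq:regular}) follows from the density statement in Lemma \ref{L:W}.

\medskip

For $p\ge2$, inequality (\ref{eq:series}) is given by Theorem \ref{T:series}. Let $p<2$. By (\ref{eq:regular}), $J=A(e+\nabla\chi)/(2p\kappa)$ is a flux with $\E(J)=1/(4\kappa)$ and $|J|\le c|X|$. Taylor's formula gives (\ref{eq:easy}), so the first part of the proof of Theorem \ref{T:series} applies.

\medskip

It remains to prove sharpness. Fix $N$ and put $\psi=\Lambda_N^{-1/2}$. Then $-4\psi''=V_N\psi$ by (\ref{eq:Ric}), and $(\log L_N)'=\Lambda_N$. Let $\zeta(\tau)=\big(((\tau-1)(2-\tau))^+\big)^{p+3}$. For small $\lambda>0$ define
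$$
f(t)=\big(\psi(t)\,\zeta(\lambda\log L_N(t))\big)^{2/p},\qquad w(t,\sigma)=f(t+\chi(\sigma)).
$$
Then $w$ is admissible on $(\log R,\infty)$. By (\ref{eq:regular}) and Taylor's formula,
$$
\int\RR_p\big(\xi,s(e+\nabla\chi)\big)d\nu\le p^2\kappa s^2+c(|s|^3+|s|^{p+3})\qquad\text{for any }s\in\R.
$$
For $s=f'/f$ we have $f^p(|s|^3+|s|^{p+3})\le c\psi^2t^{-3}$. A bounded shift of $t$ changes $V_N$ and $\Lambda_N^2$ by $O(t^{-3})$. Since $\psi^2t^{-3}$ is integrable at infinity, we obtain, with $c$ independent of $\lambda$,
\begin{gather*}
\int(q-\kappa V_NF)\,dt\le\kappa\int\big(4|(f^{\frac p2})'|^2-V_Nf^p\big)dt+c=4\kappa\lambda\int\zeta'^2d\tau+c,\\
\int\Lambda_N^2F\,dt\ge\frac1\lambda\int\zeta^2d\tau-c.
\end{gather*}
Letting $\lambda\to0$, we see that no positive multiple of $\Lambda_N^2$ can be added to $\kappa V_N$.
\QED

\paragraph{Proof of Theorem \ref{T:zero}.}
Put $V(t,\sigma)=t^{-2}(|\xi|+1/t)^{p-2}$ and write $\ell=\ell(1/t)=\int V\,d\nu$. For $\lambda\in(0,1)$ let $Y=\lambda tVe$. Then $|Y|\le(|\xi|+1/t)^{p-1}$, and by (\ref{eq:R})
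$$
-\partial_tY\cdot e\ge(p-1)\lambda V,\qquad\RR_{p'}(X,Y)\le c\lambda^2V.
$$
We fix a small $\lambda$ and integrate (\ref{eq:Young}) by parts in $t$. This gives $\iint Vw^p\,d\nu dt\le c\int q\,dt$. So it is enough to prove that, for a.e. large $t$,
\begin{equation}\label{eq:last}
\ell F\le q+4\int Vw^p\,d\nu.
\end{equation}
We may assume $q<\ell F$. Then $\bar\delta^2\le c\ell$ by (\ref{eq:delta}). On the set $E'=\{w^p<F/2\}$ we have $h>\frac12$, so $\nu(E')\le c\ell^{p/2}$ by (\ref{eq:h}). Since $V\le t^{-p}$ and $\ell\ge c^{-1}t^{-2}$, for large $t$ we get
$$
\int_{E'}V\,d\nu\le ct^{-p}\ell^{\frac p2}\le ct^{2-2p}\ell\le\frac\ell2.
$$
Hence $\int Vw^pd\nu\ge\ell F/4$, and (\ref{eq:last}) follows.

To prove optimality take $w=\f(t/T)$, where $\f\in C^\infty_c(1,2)$ is nonnegative and nontrivial. By (\ref{eq:R}),
$$
\RR_p(w\xi,Dw)\le c\min\{T^{-p},T^{-2}|\xi|^{p-2}\}\le cV(T,\cdot).
$$
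Thus $\int q\,dt\le cT\ell(1/T)\le c\int\ell(1/t)F\,dt$. As $T\to\infty$, the supports of the corresponding functions $u$ shrink to the origin, and the last claim follows.
\QED

\paragraph{Proof of Corollary \ref{C:zero}.}
By uniqueness, $\Phi$ depends only on $\vartheta=\arccos|\Pi\sigma|\in[0,\frac\pi2)$. In this variable $d\mu$ becomes a multiple of $\varpi\,d\vartheta$, where $\varpi=\sin^{n-1}\vartheta\,\cos^{k+a-1}\vartheta$. Since $k+a<p$, the function $\varpi^{-1/(p-1)}$ is integrable near $\frac\pi2$, and therefore $\Phi(\frac\pi2)=0$. In particular $m>0$. The Euler--Lagrange equation reads
$$
-\varpi|\Phi'|^{p-2}\Phi'=m\int_0^\vartheta\varpi\,\Phi^{p-1}.
$$
It shows that $\Phi'<0$ on $(0,\frac\pi2)$, that $|\xi|\asymp\vartheta^{1/(p-1)}$ near $0$, and that $|\xi|\asymp(\frac\pi2-\vartheta)^{-1}$ near $\frac\pi2$. Hence, for small $s$,
$$
\ell(s)\asymp s^2\int_0^1\big(s+\vartheta^{\frac1{p-1}}\big)^{p-2}\vartheta^{n-1}d\vartheta\asymp s^{p+n(p-1)}+s^2\int_{s^{p-1}}^1\vartheta^{\,n-1-\frac{2-p}{p-1}}d\vartheta.
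$$
The three cases correspond to the sign of $n-\frac{2-p}{p-1}$.
\QED

\end{document}
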